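\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gF{\mathfrak{F}}
\def\gJ{\mathfrak{J}}
\def\cE{\mathcal{E}}

\begin{document}

\title[Second countable models for quantum groupoids]
{Second countable models for measured quantum groupoids with a central basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every measured quantum groupoid with a central basis and a separable predual is the completion of a separable continuous field of $C^*$-algebras over a second countable locally compact space, with a simplifiable coproduct and continuous Haar weights which are faithful on every fibre. In particular, every measured groupoid is isomorphic to a second countable locally compact groupoid with a continuous Haar system. This strengthens, and corrects, theorems of Enock, whose base space was the spectrum of an ideal of $L^\infty$. We also show that the base space cannot always be chosen totally disconnected.
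\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By theorems of Weil and Mackey, an invariant measure on a group determines a locally compact topology. The quantum version of this fact is the equivalence between the von Neumann and the $C^*$-algebraic definitions of a locally compact quantum group ([KV1], [KV2]), which rests on Woronowicz' work [W]. For a measured groupoid, Ramsay [Ra] found a locally compact topology on an inessential reduction; as far as we know, his theorem does not provide a continuous Haar system. One may ask for such a topology on the measured quantum groupoids of Lesieur and Enock ([L], [E2]).

\subsection{}
Enock studied this question in [E1] and [E3], when the basis $N$ is central. He considered the norm closure $A_n(W)$ of the left leg of the pseudo-multiplicative unitary. He stated that it is a continuous field of $C^*$-algebras with faithful Haar weights on the fibres ([E1], 6.2, 7.9), and deduced that one gets a locally compact groupoid in the abelian case, and a continuous field of locally compact quantum groups when the basis is also central in the dual ([E1], 6.9, 8.3).

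Axioms at the $C^*$-level for other bases were proposed by Timmermann [Ti] and by Kahng and Van Daele [KVD]. Building on the former, Enock [E4] associates a canonical weakly dense $C^*$-algebra to a measured quantum groupoid with any basis. We know of no earlier result which gives a separable model, with control of every fibre.

\subsection{}
The algebra $A_n(W)$ has two drawbacks. First, it lives over the spectrum of an ideal of $N$, which is not second countable unless $N$ is atomic. Second, its Haar weights need not be faithful on the fibres, even for the pair groupoid (\ref{ex}). The gap is in ([E1], 2.2.1(iii)), repeated in ([E3], 2.2): Dini's theorem is applied to sequences which increase weakly in $N$, but not pointwise on its spectrum. We use no statement which depends on that argument.

\subsection{}
Our main result (\ref{main}) is that \emph{every measured quantum groupoid with a central basis and a separable predual has a separable model over a second countable locally compact space}. A model (\ref{model}) carries the coproduct, the co-inverse, the scaling group, the modulus, and continuous KMS Haar weights which are faithful and invariant at \emph{every} point. No regularity or exactness is assumed, and separability of the predual is clearly necessary.

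The main difficulty is faithfulness. Egorov's theorem suggests removing from the basis the points where some set has too small a Haar measure. But this removal shrinks the sets seen from the other points, and so creates new bad points. Instead, we send the bad points slowly to infinity (\ref{height}). The base space so obtained may have non trivial connected components, and this is unavoidable: we construct a quantum groupoid which has \emph{no model over a totally disconnected space} (\ref{nozero}). So the statement of [E1] cannot be saved by changing the algebra and keeping the base space. Non central bases are not treated here.

\subsection{}
Chapter \ref{pr} fixes notations and defines models. Chapter \ref{orb} contains the measure theory, and chapter \ref{leg} the norm estimates. The model is built in chapter \ref{constr}, and applied to groupoids and to fields of quantum groups in chapter \ref{appl}. Chapter \ref{counter} contains the counterexample.

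\section{Preliminaries}
\label{pr}
We list the known results that we need (\ref{facts}), define models (\ref{model}), and check that $A_n(W)$ is not always one (\ref{ex}).

\subsection{Notations}
We write $[S]$ for the norm closed linear span of $S$. Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be a measured quantum groupoid, with $M_*$ separable and $\alpha(N)\subset Z(M)$. Let $R$, $\tau$, $\delta$ be its co-inverse, scaling group and modulus. Then $\beta(N)\subset Z(M)$ and $\hat\beta=\alpha$. Any normal faithful semi-finite weight on $N$ can serve as $\nu$, and $RTR$ can serve as $T'$. So we take $T'=RTR$ and $N=L^\infty(X,\nu)$, with $(X,\nu)$ a standard probability space.

We regard $T$ and $T'$ as $N$-valued. Let $H$, $\Lambda$, $J$, $\Delta$, $\sigma$ be the Tomita--Takesaki objects of $\Phi=\nu\circ T$. Decompose $H=\int^\oplus H^xd\nu(x)$ along $\alpha$. For $m\in M$, let $\mathbf n(m)\in N$ be the function $x\mapsto\|m(x)\|$. Let $\cE$ be the space of bounded sections, with its $N$-valued scalar product $\langle\xi,\eta\rangle$, its $N$-valued norm $|\xi|$, and the norm $\|\xi\|_\infty=\|\,|\xi|\,\|$. Closed spans of sections refer to this last norm.

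The symbol $\otimes$ will denote relative tensor products. For $\xi\in\cE$, the map $\zeta\mapsto\zeta\otimes\xi$ is written $\rho_\xi:H\to H{}_\beta\otimes_\alpha H$, or $\rho'_\xi:H\to H{}_\alpha\otimes_\alpha H$. Thus
\[\rho_\eta^*\rho_\xi=\beta(\langle\xi,\eta\rangle),\qquad \rho_\eta'^*\rho'_\xi=\alpha(\langle\xi,\eta\rangle).\]
Let $W:H{}_\beta\otimes_\alpha H\to H{}_\alpha\otimes_\alpha H$ be the pseudo-multiplicative unitary, and put $u(\xi,\eta)=\rho_\eta'^*W\rho_\xi$. By definition, $A_n(W)=[u(\cE,\cE)]$.

\subsection{Results of Lesieur ([L], [E2])}
\label{facts}
The following facts are collected in ([E1], 3.1--3.8, 4.1--4.6).

(a) $W$ intertwines each of $\alpha\otimes1$, $\beta\otimes1$, $1\otimes\beta$ with its namesake, and $\Gamma(m)=W^*(1\otimes m)W$. So, for $f,g\in N$,
\[u(\alpha(f)\xi,\alpha(g)\eta)=\beta(f)\alpha(\bar g)u(\xi,\eta),\qquad u(\beta(f)\xi,\eta)=u(\xi,\beta(\bar f)\eta).\]

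(b) The $u(\xi,\eta)$ span a weakly dense subspace of $M$, and $R(u(\xi,\eta))=u(J\eta,J\xi)$. The map $R$ exchanges $\alpha$ and $\beta$, and reverses $\Gamma$. For an orthogonal $(\alpha,\nu)$-basis $(e_k)$, the pentagonal relation says that, weakly,
\[\Gamma(u(\xi,\eta))=\textstyle\sum_ku(e_k,\eta)\otimes u(\xi,e_k).\]

(c) The standard implementation $P^{it}$ of $\tau_t$ commutes with $J$, $\alpha(N)$ and $\beta(N)$. If $\xi,\eta\in\cE$ lie in a bounded spectral subspace of $\log P$, then $u(J\xi,J\eta)^*=u(P^{1/2}\xi,P^{-1/2}\eta)$.

(d) Each of $\sigma_t$, $\tau_t$, $m\mapsto m\delta^{it}$ acts by $u(\xi,\eta)\mapsto u(V_t\xi,V'_t\eta)$, where $V_t$, $V'_t$ are finite products of one-parameter unitary groups commuting with $\alpha(N)$. (For $\delta$, this restates $\Gamma(\delta)=\delta\otimes\delta$.)

(e) $\Lambda(\gN_T\cap\gN_{T'})$ is dense in $H$, and, for $b,m\in\gN_T$,
\[\Gamma(b)\rho_{J\Lambda(m)}=(1\otimes JmJ)W^*\rho'_{\Lambda(b)}.\]

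\subsection{Definition}
\label{model}
A \emph{model} of $\gG$ is a pair of weakly dense sub-$C^*$-algebras $C_0(Y)\subset N$ and $A\subset M$ with the following properties.

(i) Via $\alpha$, and via $\beta$, $A$ is a continuous field of $C^*$-algebras over $Y$ [B2], with non zero fibres. They are denoted by $A^y$ and $A_y$ respectively.

(ii) $R(A)=A$, the groups $\sigma$ and $\tau$ restrict to norm continuous groups on $A$, and $\delta$ is affiliated to $A$.

(iii) The algebra $A\otimes_YA=[a\otimes b:a,b\in A]$ on $H{}_\beta\otimes_\alpha H$ is Blanchard's minimal tensor product [B1]: its norm is the supremum of the norms in $A_y\otimes_{\min}A^y$. Moreover,
\[[\Gamma(A)(1\otimes A)]=[\Gamma(A)(A\otimes1)]=A\otimes_YA.\]
So $\Gamma$ induces non degenerate morphisms $\Gamma_y:A\to M(A_y\otimes_{\min}A^y)$.

(iv) Every $A^y$ carries a faithful weight $\varphi^y$, KMS with respect to $\sigma$. For $a\in A^+$, the function $y\mapsto\varphi^y(a)$ is lower semi-continuous and equals $T(a)$ almost everywhere. It belongs to $C_0(Y)$ when $a$ lies in some dense hereditary cone $\gM\subset A^+$. For all $a\in\gM$, all $y\in Y$ and all positive forms $\vartheta$ on $A_y$,
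\[\varphi^y((\vartheta\otimes id)\Gamma_y(a))=\vartheta(\alpha(T(a))).\]

The weights $\varphi^y\circ R$ on $A_y$ then have the symmetric properties.

\subsection{Example}
\label{ex}
Take the pair groupoid of $[0,1]$, with Lebesgue measure. Here $u(\xi,\eta)(x,y)=\int\xi(y,z)\overline{\eta(x,z)}dz$. Let $(S_n)$ be disjoint open intervals. Let $\xi(x,\cdot)$ be the $n$-th vector of an orthonormal sequence if $x\in S_n$, and $0$ otherwise. Then $a=u(\xi,\xi)=\sum_n1_{S_n\times S_n}$ is a projection of $A_n(W)$. Choose a character $\chi$ of $N$ with value $1$ on all the sets $\bigcup_{n\geq m}S_n$. The norm of $a$ in the fibre at $\chi$ is $\chi(\mathbf n(a))=1$. But $T(a)=\sum_n\nu(S_n)1_{S_n}$, so $\chi(T(a))=0$.

\subsection{Lemma}
\label{tight}
{\it Given countably many measurable maps from $X$ to Polish spaces, there are Borel sets increasing to a conull set, on each of which all these maps have relatively compact range.}
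\begin{proof}
Probability measures on Polish spaces are tight. So the $k$-th map has relatively compact range off a set of measure $2^{-k-n}$. Intersect over $k$, then take finite unions over $n$.
\end{proof}

\section{The orbits and a height function}
\label{orb}
We cut each orbit of $\gG$ into countably many plaques (\ref{plaque}). This is a version of the theorem on countable sections ([FHM], [Ra]); we prove it directly, as no groupoid is available yet. We then construct the function which will govern the topology at infinity (\ref{height}).

\subsection{Lemma}
\label{kernel}
{\it There is a Borel family $(K_x)_{x\in X}$ of probability measures on $X$ such that, with $d\mu(x,y)=d\nu(x)dK_x(y)$:

(i) $\alpha(N)\vee\beta(N)=L^\infty(X\times X,\mu)$, and $\int K_xd\nu(x)\sim\nu$;

(ii) $K_x\sim K_y$ for $\mu$-almost all $(x,y)$.}
\begin{proof}
Take $\xi\in\cE$ separating for $M$, with $|\xi|=1$, and define $K$ by $K_x(f)=\langle\beta(f)\xi,\xi\rangle(x)$. This gives (i). In both relative tensor products, $\xi\otimes\xi$ is cyclic for $M'\otimes M'$. So it is separating for the algebra generated by $\alpha\otimes1$, $\beta\otimes1$ and $1\otimes\beta$. By \ref{facts}(a), its two spectral measures $d\nu(x)dK_x(y)dK_y(z)$ and $d\nu(x)dK_x(y)dK_x(z)$ are equivalent, which is (ii).
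\end{proof}

\subsection{Proposition}
\label{plaque}
{\it After discarding a null set, there are a Borel map $\pi$ from $X$ to a standard Borel space $X_0$, a countable group $\Theta$ of non singular Borel automorphisms of $(X_0,\pi_*\nu)$, and a Borel family of probability measures $\nu_t$ on the ``plaques'' $\pi^{-1}(t)$, such that
\[\nu\sim\int\nu_t\,d\pi_*\nu(t),\qquad K_x\sim\sum_{t\in\Theta\pi(x)}\nu_t\quad\text{for almost all }x.\]
Each $\nu_t$ is either diffuse or carried by a one-point plaque.}
\begin{proof}
Take $X$ compact metrizable, with an increasing generating sequence of finite Borel partitions $\mathcal P_m$. Put $K_y^{x,m}=\sum_{Z\in\mathcal P_m}K_y(Z)K_x(\cdot\,|Z)$ and
\[G_{y,m}=\{x: K_x\sim K_y,\ \|K_y-K_y^{x,m}\|<1/12\}.\]
By \ref{kernel}(ii) and the martingale theorem, $K_y(G_{y,m})\to1$ for almost all $y$. By Lusin's theorem, almost all of $X$ is a countable disjoint union of compact sets $Q$, each with an integer $m$, such that $y\mapsto K_y$ is weakly continuous on $Q$ and, for $y,y'\in Q$,
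\[K_y(G_{y,m})>7/8,\qquad\textstyle\sum_{Z\in\mathcal P_m}|K_y(Z)-K_{y'}(Z)|<1/12.\]
Suppose that $y,y'\in Q$ and $\|K_y-K_{y'}\|\leq1/2$. Then $K_y(G_{y',m})>5/8$, so there is some $x\in G_{y,m}\cap G_{y',m}$. It follows that $K_y\sim K_{y'}$ and $\|K_y-K_{y'}\|<1/4$. Hence $\|K_y-K_{y'}\|\leq1/2$ is an equivalence relation on $Q$. It is closed, so the quotient is compact metrizable, and the quotient map has a Borel section.

We take the classes as plaques, except that each point $y$ with $K_y(\{y\})>0$ becomes a plaque by itself. For a plaque $t$, let $K_t$ be the value of $K$ at the representative of its class, and let $m_t$ be the restriction of $K_t$ to $\pi^{-1}(t)$. The Borel equivalence relation $K_t\sim K_{t'}$ has countable classes. Indeed $L^1(K_t)$ is separable, distinct classes in $Q$ are $1/2$-separated, and a measure has countably many atoms. By \ref{kernel}, for almost all $x$, $K_x$ is equivalent to the sum of the $m_t$ over the class of $\pi(x)$.

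Thus a Borel set $S\subset X$ is null if and only if the saturation of $\{t:m_t(S)>0\}$ is null. This shows first that we may discard the plaques with $m_t=0$, then that saturations of null sets are null, and then that $\nu\sim\int m_t\,d\pi_*\nu$. Normalize $m_t$ to get $\nu_t$, and generate the relation by a countable group $\Theta$ ([FM], Theorem 1).
\end{proof}

\subsection{Proposition}
\label{height}
{\it For $i\geq1$, let $\theta_i\in\Theta$, let $w_i:X\times X\to[0,1]$ be Borel, and put $\kappa_i^x=w_i(x,\cdot)\nu_{\theta_i\pi(x)}$. There are a Borel function $h:X\to[0,\infty]$, finite almost everywhere, and Borel functions $\gamma_n:X_0\to\,]0,1]$, with the following property. Given $i$, $L>0$ and $\varepsilon>0$, there is $n$ such that, for all $x$ with $h(x)\leq L$ and all Borel $\Sigma\subset[0,L]$,}
\[\kappa_i^x\{h\in\Sigma\}>0\ \Longrightarrow\ \kappa_i^x\{\mathrm{dist}(h,\Sigma)\leq\varepsilon\}\geq\gamma_n(\pi(x))/2.\]
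\begin{proof}
Using distribution functions, choose a Borel map $\varrho:X\to[0,1]$ which sends each diffuse $\nu_t$ to Lebesgue measure. We construct bounded functions $0=h_0\leq h_1\leq\dots$, null on the one-point plaques, and $1=\gamma_0\geq\gamma_1\geq\dots$. At step $n$, put
\[\varepsilon_n(t)=2^{-n}\min_{i\leq n}\gamma_{n-1}(\theta_i^{-1}t),\qquad \eta(t)=\varepsilon_n(t)/(2n^2).\]
For $t$ diffuse, $m\in\mathbb N$ and $1\leq j\leq n^2$, let $Z_{t,m,j}$ be the set of $y\in\pi^{-1}(t)$ such that the fractional part of $m\varrho(y)$ lies in $[(j-1)\eta(t),j\eta(t)[$.

Let $i\leq n$ and $x$ be such that $\kappa_i^x\neq0$ and $t=\theta_i\pi(x)$ is diffuse. Let $v_i(x)$ be the $\kappa_i^x$-essential infimum of $h_{n-1}$, and put
\[O_i(x)=\{y: v_i(x)\leq h_{n-1}(y)\leq v_i(x)+1/n\}.\]
By the Riemann--Lebesgue lemma, $\kappa_i^x(O_i(x)\cap Z_{t,m,j})$ tends to $\eta(t)\kappa_i^x(O_i(x))>0$ as $m\to\infty$. So these numbers are positive for all $j$, once $m$ is at least some $m_i(x)$. Choose a Borel function $m(t)$ so large that, for every $t'\in X_0$,
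\[\nu_{t'}\{x:m_i(x)>m(\theta_it')\text{ for some }i\leq n\}<\varepsilon_n(t')/2.\]
This is possible, since each $m(t)$ is concerned by at most $n$ plaques $t'$.

Let $s(x)$ be the minimum of $1$ and of the following numbers, for $i\leq n$ with $\kappa_i^x\neq0$, and $t=\theta_i\pi(x)$: all the $\kappa_i^x(O_i(x)\cap Z_{t,m(t),j})$ if $t$ is diffuse, and $\kappa_i^x(X)$ otherwise. Then $\nu_t\{s=0\}<\varepsilon_n(t)/2$ for all $t$. So there is a Borel function $0<\gamma_n\leq\gamma_{n-1}$ such that the set $B_n=\{s<\gamma_n\circ\pi\}$ of bad points satisfies $\nu_t(B_n)<\varepsilon_n(t)/2$. Put
\[h_n=h_{n-1}+\sum_{t,j}\frac jn1_{Z_{t,m(t),j}}+\frac1n1_{B_n}.\]
We have $\nu_t\{h_n\neq h_{n-1}\}\leq\varepsilon_n(t)\leq2^{-n}$. So $h_n$ is null on the one-point plaques, and $h=\lim h_n$ is finite almost everywhere. Moreover, for $i\leq n$,
\begin{equation}\label{late}
\kappa_i^x\{h\neq h_n\}\leq\sum_{n'>n}\varepsilon_{n'}(\theta_i\pi(x))\leq\gamma_n(\pi(x))/2.
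\end{equation}

Now fix $i,L,\varepsilon$. Choose $n_0\geq\max(i,L,3/\varepsilon)$, then $n_1$ with $\sum_{n=n_0}^{n_1}1/n>L$. If $h(x)\leq L$, there is $n\in[n_0,n_1]$ with $x\notin B_n$. Suppose that $\kappa_i^x\{h\in\Sigma\}>0$, and let $t=\theta_i\pi(x)$. If the plaque $t$ is a point, then $\kappa_i^x\{h\in\Sigma\}=\kappa_i^x(X)\geq\gamma_n(\pi(x))$.

Otherwise, as $h\geq h_{n-1}$, the set $\Sigma$ contains some $v\in[v_i(x),n]$. Choose $j\leq n^2$ with $(j-1)/n\leq v-v_i(x)\leq j/n$. Then $|h_n-v|\leq3/n$ on $O_i(x)\cap Z_{t,m(t),j}$, a set of $\kappa_i^x$-measure at least $\gamma_n(\pi(x))$. By (\ref{late}), the conclusion holds with the index $n_1$.
\end{proof}

\section{The left leg of the pseudo-multiplicative unitary}
\label{leg}
We choose a basis of $H$, and keep only the coefficients of $W$ in that basis. After localization, the matrix of $W$ becomes a multiplier (\ref{tails}). As in [W], this comes from manageability.

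\subsection{The basis}
\label{basis}
For $\theta\in\Theta$, let $z_\theta\in\alpha(N)\vee\beta(N)$ be the projection given by $\{(x,y):\pi(y)=\theta\pi(x)\}$. These projections have supremum $1$. They commute with $|\log P|$, and all these operators commute with $J$ and $\alpha(N)$. So there is an orthogonal $(\alpha,\nu)$-basis $(e_i)_{i\geq1}$ such that $Je_i=e_i$, each $e_i$ lies in some $z_{\theta_i}H$, and each $e_i$ lies in one of the spectral subspaces $H_r=\{r\leq|\log P|<r+1\}$, $r\in\mathbb N$. The $q_i=|e_i|$ are projections, and we use the basis to embed each $H^x$ in $\ell^2$.

Put $U_{ij}=u(e_j,e_i)$. By \ref{facts},
\begin{gather*}
\textstyle\sum_kU_{ki}^*U_{kj}=\delta_{ij}\beta(q_j),\qquad\sum_kU_{ik}U_{jk}^*=\delta_{ij}\alpha(q_i),\\
\textstyle\Gamma(U_{ij})=\sum_kU_{ik}\otimes U_{kj},\quad R(U_{ij})=U_{ji},\quad U_{ij}^*=u(P^{1/2}e_j,P^{-1/2}e_i).
\end{gather*}
These sums, and similar ones below, are products of bounded operator matrices. So they converge strongly and may be regrouped. In particular,
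\begin{equation}\label{inv}
U_{jk}\otimes1=\textstyle\sum_l\Gamma(U_{jl})(1\otimes U_{kl}^*).
\end{equation}
For $f\in L^\infty(X_0)$, we have $\beta(f\circ\pi)e_i=\alpha(f\circ\theta_i\circ\pi)e_i$. So \ref{facts}(a) gives
\begin{equation}\label{supp}
\beta(f\circ\pi)U_{ij}=\alpha(f\circ\theta\circ\pi)U_{ij},\qquad\theta=\theta_j^{-1}\theta_i,
\end{equation}
that is, $U_{ij}=z_\theta U_{ij}$.

\subsection{Localization}
\label{loc}
We prepare two countable families of sections.

First, choose $\xi_{i,n}\in J\Lambda(\gM_T)$ and $\eta_{i,n}\in\Lambda(\gN_T\cap\gN_{T'})$, converging almost everywhere to $e_i$ as $n\to\infty$. Put
\[b_{ijn}=R(u(\xi_{i,n},\eta_{j,n}))=u(J\eta_{j,n},J\xi_{i,n}).\]
Then $b_{ijn}\in\gN_T$. Indeed, \ref{facts}(e) gives
\[u(J\Lambda(m_1^*m_2),\Lambda(b))^*=\rho_{J\Lambda(m_2)}^*\Gamma(b)\rho_{J\Lambda(m_1)},\]
and this belongs to $\gN_{T'}$ when $b\in\gN_T\cap\gN_{T'}$, by right invariance.

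Second, let $Z_{lm}=W\rho_{P^{1/2}e_l}e_m$, a bounded section of $H^x\otimes H^x$. For a finite set $I$ of indices, put
\[\Pi_I\zeta=\textstyle\sum_{k\in I}\alpha(\langle\zeta,P^{-1/2}e_k\rangle)P^{1/2}e_k.\]
On $H_r$, this is an orthogonal projection conjugated by the bounded invertible operator $P^{1/2}|_{H_r}$. So it tends strongly to the identity of $H_r$ when $I$ exhausts the indices of $H_r$. By a diagonal choice, there are finite sets $I_n$, increasing to the set of all indices, such that $(1\otimes\Pi_{I_n})Z_{lm}\to Z_{lm}$ almost everywhere, for all $l,m$.

We apply \ref{tight} to the following functions of $x$:

-- the vectors $U_{kl}e_m$, $P^{\pm1/2}e_m$, $\Lambda(b_{ijm})$ of $\ell^2$, and $(U_{kl}^*e_m)_l$ of $\ell^2\otimes\ell^2$;

-- the paths $t\mapsto V_te_m$, $V'_te_m$, $\Delta^{it}e_m$ of $C(\mathbb R,\ell^2)$, for the $V$, $V'$ of \ref{facts}(d);

-- the sequences $(\xi_{i,n})_n$, $(\eta_{i,n})_n$, $((1\otimes\Pi_{I_n})Z_{lm})_n$, in the Banach spaces of convergent sequences.

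Let $p_n\uparrow1$ be the projections of $N$ so obtained, and put
\[E=[\alpha(p_nN)e_i:n,i],\qquad D=[u(E,E)]=[\alpha(p_nN)\beta(p_nN)U_{ij}:n,i,j].\]
After multiplication by any $\alpha(p_n)$, all the above vectors of $\cE$ belong to $E$, the paths are norm continuous, and the sequences converge in norm. By linearity and density, for every $\xi\in E$, we have $U_{kl}^*\xi\in E$, and $\sum_l|U_{kl}^*\xi|^2$ converges in norm.

\subsection{Proposition}
\label{tails}
{\it (i) $D$ is a $C^*$-algebra which satisfies \ref{model}(ii), and $U_{ij}\in M(D)$.

(ii) For all $a\in D$ and all $j$, the series $\sum_kaU_{jk}U_{jk}^*a^*$ and $\sum_ka^*U_{kj}^*U_{kj}a$ converge in norm.}
\begin{proof}
We have $\rho_\eta'^*W\Gamma(m)=\rho_{m^*\eta}'^*W$. So (\ref{inv}) gives, for $\xi,\eta\in E$,
\[u(\xi,\eta)U_{jk}=\rho_\eta'^*W(U_{jk}\otimes1)\rho_\xi=\textstyle\sum_lu(U_{kl}^*\xi,U_{jl}^*\eta).\]
This series converges in norm by \ref{loc}. So $DU_{jk}\subset D$, and $D$ is an algebra. The formula for $U_{ij}^*$ gives $D^*=D$. The rest of (i) follows from \ref{facts}(b),(d) and \ref{loc}.

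Put $t_I=\sum_{k\notin I}U_{jk}U_{jk}^*$, and let $\xi=\alpha(p_r)e_m$ and $\eta\in E$. By (\ref{inv}) again,
\begin{equation}\label{tail}
u(\xi,\eta)t_I=\sum_l\rho_{U_{jl}^*\eta}'^*WS_{l,I},\qquad S_{l,I}=\sum_{k\notin I}(U_{jk}^*\otimes U_{kl}^*)\rho_\xi.
\end{equation}
We claim that $\|S_{l,I_n}\|\to0$ for each $l$. For a bounded section $Z=\sum_k\zeta_k\otimes e_k$ of $H^x\otimes H^x$, put
\[L(Z)=\textstyle\sum_k(u(e_k,P^{-1/2}e_j)\otimes1)\rho_{\zeta_k}.\]
This is a row times a column, so $\|L(Z)\|\leq\|P^{-1/2}e_j\|_\infty\|Z\|_\infty$. Also
\[L(\zeta\otimes\zeta')=(u(\zeta',P^{-1/2}e_j)\otimes1)\rho_\zeta.\]
Take $Z=(\alpha(p_r)\otimes1)Z_{lm}$. Then $U_{kl}^*\xi=\rho_{P^{-1/2}e_k}'^*Z$, and therefore
\[\sum_{k\in I}(U_{jk}^*\otimes U_{kl}^*)\rho_\xi=L\Big(\sum_{k\in I}U_{kl}^*\xi\otimes P^{1/2}e_k\Big)=L((1\otimes\Pi_I)Z).\]
By \ref{loc}, these partial sums converge in norm along $(I_n)$, which proves the claim.

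In (\ref{tail}), the column $(S_{l,I})_l$ has norm at most $1$, and $\sum_l|U_{jl}^*\eta|^2$ converges in norm. Hence $\|u(\xi,\eta)t_{I_n}\|\to0$, and so $\|at_{I_n}\|\to0$ for all $a\in D$. As $t_I$ decreases with $I$, the first series of (ii) converges. Applying $R$ gives the second.
\end{proof}

\section{Construction of the model}
\label{constr}
We cut a separable subalgebra of $D$ down by the height function (\ref{defA}). We then study its fibres (\ref{faith}), its coproduct (\ref{cop}) and its weights (\ref{weights}), and conclude in \ref{main}.

\subsection{Notations}
\label{defA}
For a unital sub-$C^*$-algebra $C$ of $N$, define $E_C$ and $D_C$ like $E$ and $D$, with $p_nC$ in place of $p_nN$. Any separable subset of $E$ or $D$ lies in $E_C$ or $D_C$ for some separable $C$. So we may fix a separable, weakly dense $C_1\subset N$, containing the $p_n$ and $q_i$, such that, for all indices and all $t$:

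-- $D_{C_1}$ contains $\alpha(p_n)\beta(p_n)$ times each of $U_{ij}U_{kl}$, $U_{ij}^*$, $b_{ijm}$, $\sigma_t(U_{ij})$, $\tau_t(U_{ij})$, $U_{ij}\delta^{it}$;

-- $E_{C_1}$ contains $\alpha(p_n)$ times each of $U_{ij}e_m$, $U_{ij}^*e_m$, $\Delta^{it}e_m$, $\Lambda(b_{ijm})$.

Then \ref{tails} holds for $D_C$ whenever $C\supset C_1$. Put $A_0=D_{C_1}$, and define a normal faithful positive map $\omega:M\to N$ by $\omega(m)=\sum_i2^{-i}\langle me_i,e_i\rangle$.

Let $\gF$ be the countable set of elements $(a^*a-t)_+$, where $t>0$ is rational and $a$ runs through a dense sequence of finite sums of generators of $A_0$. Every closed ideal of $A_0$ is generated by its elements in $\gF$, since it contains $(a^*a-t)_+$ as soon as its distance to $a^*a$ is less than $t$.

For $b\in\gF$, define measures $\kappa_b^x\ll K_x$ by $\kappa_b^x(f)=\omega(\beta(f)b)(x)$. By (\ref{supp}), $b$ is carried by finitely many $z_\theta$. So $\kappa_b^x$ is a finite sum of measures $w(x,\cdot)\nu_{\theta\pi(x)}$. We apply \ref{height} to all the pairs $(\theta,\min(w,1))$ so obtained, and get $h$ and $(\gamma_n)$. The conclusion of \ref{height} then holds for each $\kappa_b$.

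Put $c=e^{-h}$. By \ref{tight} on $X_0$, there is $d\in L^\infty(X_0)\subset N$, with $0<d\leq1$, such that each $\gamma_n\circ\pi$ is bounded away from $0$ on each set $\{d\geq\varepsilon\}$. Put $K_{ij}(f)=\langle\beta(f)e_j,e_i\rangle$. Let $C$ be the smallest sub-$C^*$-algebra of $N$ which contains $C_1$, $c$, $d$ and is stable under all the $K_{ij}$. It is separable. We define
\begin{gather*}
B=C_0(Y)=[cdp_nC:n],\\
A=[\alpha(B)\beta(B)U_{ij}:i,j],\qquad F=[\alpha(B)\beta(B)e_i:i].
\end{gather*}
Then $B$ and $A$ are separable and weakly dense in $N$ and $M$, and $\nu$ is a measure on $Y$ with full support. The algebra $A$ is an ideal of $D_C$, and satisfies \ref{model}(ii). We have $\omega(A)\subset B$. The space $F$ is a Hilbert $B$-module, dense in $H$, and stable under $A$, $J$ and $\Delta^{it}$. Finally $[AF]=F$, because $\alpha(p_n)e_j=\sum_kU_{jk}U_{jk}^*\alpha(p_n)e_j$ converges in norm by \ref{loc}.

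\subsection{Lemma}
\label{harmless}
{\it Let $A_1=[\beta(g\circ h)A_0:g\in C_0([0,\infty[)]$. Then $A\subset[\alpha(N)A_1]$.}
\begin{proof}
The set $\mathcal S=\{f\in N:\beta(f)A_0\subset[\alpha(N)A_0]\}$ is a $C^*$-algebra. It contains $C_1$, and it contains $d$ by (\ref{supp}). As $W$ intertwines $1\otimes\beta$, we have, for any $f\in N$,
\[\beta(K_{ij}(f))=\rho_{e_i}^*W^*(1\otimes\beta(f))W\rho_{e_j}=\textstyle\sum_{k,l}U_{ki}^*\alpha(K_{kl}(f))U_{lj}.\]
By \ref{tails}(ii), this converges in norm after multiplication on both sides by elements of $A_0$. So $K_{ij}(N)\subset\mathcal S$. Hence $C$ lies in the $C^*$-algebra generated by $c$ and $\mathcal S$, and $B\subset[c^k\mathcal S:k\geq1]$. The result follows.
\end{proof}

\subsection{Proposition}
\label{faith}
{\it If $y\in Y$, $a\in A$ and $\omega(a^*a)(y)=0$, then $a^y=0$. Therefore $A^y$ acts faithfully on the fibre $F_y$, and $A$ is a continuous field via $\alpha$, and via $\beta$.}
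\begin{proof}
We have $\|a^y\|=\inf\|f\,\mathbf n(a)\|$, over $f\in B$ with $0\leq f\leq1$ and $f(y)=1$. By compactness of the spectrum of $N$, it is enough to prove that $\chi(\mathbf n(a))=0$ for every character $\chi$ of $N$ extending $y$. Fix such a $\chi$. Note that $\chi(c)>0$ and $\chi(d)>0$.

Consider
\[\gJ=\{m\in D:\chi(\omega(m^*m))=0\}=\{m\in D:\chi(|me_i|)=0\text{ for all }i\}.\]
It is a two-sided ideal, because $De_i\subset[\beta(N)E]$ and $\beta(N)$ is central. It contains the kernel of the $C^*$-seminorm $\chi\circ\mathbf n$. Modulo this kernel, $\alpha(N)$ acts by scalars. So, by \ref{harmless}, $a$ is congruent to an element of $A_1$, and it suffices to show that $\chi\circ\mathbf n$ vanishes on $\gJ\cap A_1$.

Now $A_1$ is a quotient of $C_0([0,\infty[,A_0)$, whose closed ideals are generated by the elementary tensors they contain. So $\gJ\cap A_1$ is generated by elements $m=\beta(g\circ h)b$, with $b\in\gF$, $0\leq g\leq1$, and $g$ of compact support.

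Suppose that $\chi(\mathbf n(m))>0$ for such an element. There are $\varepsilon>0$, $L$ with $\mathrm{supp}\,g\subset[0,L]$, and a Borel set $Z$ with $\chi(1_Z)=1$, on which
\[\mathbf n(m)>\varepsilon\|b\|,\qquad h\leq L,\qquad d\geq\varepsilon.\]
For almost all $x\in Z$, the operator $\beta(1_{\{g\circ h\geq\varepsilon\}})b$ is non zero on $H^x$, so $\kappa_b^x\{g\circ h\geq\varepsilon\}>0$. By \ref{height}, the uniform continuity of $g$, and the choice of $d$, there is a constant $\gamma>0$ such that $\kappa_b^x\{g\circ h\geq\varepsilon/2\}\geq\gamma$ almost everywhere on $Z$. Thus $\chi(\omega(m))\geq\gamma\varepsilon/2$, which contradicts $m\in\gJ$. This proves the first assertion.

If $a$ vanishes on $F_y$, then $|ae_i|(y)=0$ for all $i$, so $a^y=0$. Hence $\|a^y\|$ is the norm of $a$ on $F_y$, which is lower semi-continuous in $y$. It is always upper semi-continuous. For $\beta$, apply $R$.
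\end{proof}

The set $Y'=\{y:A^y\neq0\}$ is open, and $A=\alpha(C_0(Y'))A=\beta(C_0(Y'))A$. So $Y'$ is conull. We replace $Y$ by $Y'$; this changes neither $A$ nor $F$, and gives \ref{model}(i).

\subsection{Proposition}
\label{cop}
{\it The algebra $A$ satisfies \ref{model}(iii).}
\begin{proof}
The decomposition of $H$ along $\alpha$ is $\int^\oplus F_yd\nu(y)$. The anti-unitary which implements $R$ gives a similar continuous field of faithful representations along $\beta$. So the norm of a finite sum $\sum a_i\otimes b_i$ in $A_y\otimes_{\min}A^y$ is lower semi-continuous in $y$, and its essential supremum is the norm on $H{}_\beta\otimes_\alpha H$. As $\nu$ has full support, this is also its supremum.

We now argue as in [BS]. For $f,g\in B$ and $a\in A$, we have
\begin{align*}
\Gamma(\alpha(f)\beta(g)U_{ij})(1\otimes a)&=\textstyle\sum_k\alpha(f)U_{ik}\otimes\beta(g)U_{kj}a,\\
\alpha(f)\beta(g)U_{ij}\otimes a&=\textstyle\sum_k\Gamma(\alpha(f)U_{ik})(1\otimes U_{jk}^*\alpha(g)a).
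\end{align*}
Both series converge in norm, by \ref{tails}(ii). Write $a=\alpha(f')\beta(g')a'$, with $f',g'\in B$ and $a'\in A$. As $1\otimes\alpha(f')=\beta(f')\otimes1$, the terms of the first series are in $A\otimes_YA$. As $1\otimes\beta(g')=\Gamma(\beta(g'))$, those of the second are in $\Gamma(A)(1\otimes A)$. So $[\Gamma(A)(1\otimes A)]=A\otimes_YA$. Applying $R$ and taking adjoints gives the other equality.
\end{proof}

\subsection{Proposition}
\label{weights}
{\it The algebra $A$ satisfies \ref{model}(iv).}
\begin{proof}
Recall that $aJ\Lambda(b)=JbJ\Lambda(a)$ for $a,b\in\gN_T$. Recall also that $\Lambda(ab)=J\sigma_{i/2}(b)^*J\Lambda(a)$ for $b$ in $\mathcal D(\sigma_{i/2})$; this domain will be taken in $A$.

Let $\gN=\{a\in A\cap\gN_T:\Lambda(a)\in F\}$. It is a $\sigma$-invariant left ideal, with $\gN\mathcal D(\sigma_{i/2})\subset\gN$. It is dense, as it contains $\alpha(B)\beta(B)b_{ijn}$.

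Suppose that $a\in A$ and $a^*a\leq\sum_ka_k^*a_k$, a finite sum with $a_k\in\gN$. Then $a=\sum v_ka_k$, with $v_k\in M$. Let $e$ run through a bounded approximate unit of $A$ taken in $\gN$. As $[AF]=F$, the vectors $eJ\Lambda(a)=\sum Jv_kJeJ\Lambda(a_k)$ tend to $J\Lambda(a)$ in $\cE$. But $eJ\Lambda(a)=JaJ\Lambda(e)\in F$, so $a\in\gN$. Hence $\gM=\{a^*a:a\in\gN\}$ is a dense hereditary cone, and its open unit ball is an increasing approximate unit.

From now on, $e$ runs through the square roots of the elements of this ball. The positive maps $\omega_e(a)=\langle aJ\Lambda(e),J\Lambda(e)\rangle$ send $A$ into $B$, and increase with $e^2$. Put
\[\varphi^y(a)=\sup_e\omega_e(a)(y)\qquad(a\in A^+).\]
This is a $\sigma$-invariant lower semi-continuous weight on $A^y$, and it is lower semi-continuous in $y$. For $a\in\gN$,
\[\varphi^y(a^*a)=\lim_e|eJ\Lambda(a)|^2(y)=T(a^*a)(y).\]
The normal weight $\sup_e\nu\circ\omega_e$ on $M$ is $\sigma$-invariant and agrees with $\Phi$ on $\gM_\Phi^+$. So it is $\Phi$, by the Pedersen--Takesaki theorem. Hence $\varphi^y(a)=T(a)(y)$ almost everywhere, for each $a\in A^+$.

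Let $a\in\mathcal D(\sigma_{i/2})$ and $b=\sigma_{i/2}(a)^*$. Then $bJ\Lambda(e)=J\Lambda(ea)$, so
\[\varphi^y(b^*b)=\sup_e\varphi^y(a^*e^2a)\leq\varphi^y(a^*a).\]
As $a=\sigma_{i/2}(b)^*$, equality holds. This is the KMS condition of ([KV1], \S1).

Suppose that $\varphi^y(a^*a)=0$. The left kernel of a KMS weight is a two-sided ideal, so $|\Lambda(ab)|(y)=0$ for all $b\in\gN$. For $m\in\gN_T$, we have $|abJ\Lambda(m)|\leq\|m\|\,|\Lambda(ab)|$. The $\xi_{i,n}$ are of the form $J\Lambda(m)$, and tend to $e_i$ uniformly on each $p_r$. So $|abe_i|(y)=0$ for all $i$. By \ref{faith}, $a^yb^y=0$, and so $a^y=0$. Thus $\varphi^y$ is faithful.

It remains to prove invariance. For $\zeta=\alpha(f)\beta(g)e_i$, with $f,g\in B$, and for $b\in A$, the series
\[W^*\rho'_\zeta b=\textstyle\sum_j\rho_{\beta(g)e_j}U_{ij}^*\alpha(f)b\]
converges in norm by \ref{tails}(ii). As $b\in\beta(B)A$, we get $W^*\rho'_Fb\subset[\rho_FA]$. On this space, $1\otimes JeJ$ tends pointwise in norm to the identity. So \ref{facts}(e) gives, for $a\in\gN$,
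\[b^*\rho_{J\Lambda(e)}^*\Gamma(a^*a)\rho_{J\Lambda(e)}b\longrightarrow b^*\alpha(T(a^*a))b\quad\text{in norm}.\]
A positive form $\vartheta$ on $A_y$ can be written $\vartheta'(b^*\cdot b)$, with $\vartheta'$ positive and $b\in A$. The value of $\vartheta'$ on the left hand side is $\omega_e((\vartheta\otimes id)\Gamma_y(a^*a))(y)$. Taking the limit finishes the proof.
\end{proof}

\subsection{Theorem}
\label{main}
{\it Let $\gG$ be a measured quantum groupoid with a central basis and a separable predual. Then $\gG$ has a model $(Y,A)$, with $Y$ second countable and $A$ separable. Moreover, any given countable family of measurable complex functions on $X$ can be made continuous on $Y$.}
\begin{proof}
Combine \ref{defA}, \ref{faith}, \ref{cop} and \ref{weights}. For the last assertion, add the given functions $f$ to the list of \ref{loc}, and the $p_nf$ to $C_1$.
\end{proof}

\section{Groupoids and fields of locally compact quantum groups}
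\label{appl}
We specialize \ref{main} to the two cases considered in ([E1], 6.9, 6.10 and 8.3).

\subsection{Theorem}
{\it Suppose that $M$ is abelian, with separable predual. Then $\gG$ comes from a second countable locally compact Hausdorff groupoid, with a continuous Haar system of full support, and a quasi-invariant measure whose modulus is continuous.

In particular, let a standard Borel groupoid be given, with a Haar system and a quasi-invariant measure. Then there is an isomorphism of measure spaces onto such a groupoid, which preserves the Haar system and, almost everywhere, the range, the source and the product.}
\begin{proof}
Write $A=C_0(\mathcal G)$. The maps $r,s:\mathcal G\to Y$ dual to $\alpha,\beta$ are continuous and onto. They are open, because the fields are continuous ([B2], 3.14). The map $g\mapsto(r(g),s(g),U(g))$ is injective, by definition of $A$. By \ref{tails}(ii), the matrix $U(g)$ is a unitary from $\ell^2\{j:q_j(s(g))=1\}$ onto $\ell^2\{i:q_i(r(g))=1\}$.

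By \ref{cop}, $\Gamma$ is dual to a continuous product on $\{(g,g'):s(g)=r(g')\}$, with
\[r(gg')=r(g),\qquad s(gg')=s(g'),\qquad U(gg')=U(g)U(g').\]
As $\sigma$ is trivial, so are $\tau$ and $P$, and therefore $U(g)$ is real. So the involution dual to $R$ exchanges $r$ and $s$, and inverts $U(g)$. Hence $\mathcal G$ is a topological groupoid. Its unit space is homeomorphic to $Y$, since $r$ is open.

Each $\varphi^y$ is a Radon measure $\lambda^y$, whose support is $r^{-1}(y)$ by faithfulness. The system is continuous, because a dense hereditary cone contains $C_c(\mathcal G)^+$. It is left-invariant by \ref{model}(iv), applied to evaluations at points. The modulus is continuous by \ref{model}(ii). The last assertion follows by point realization of the isomorphisms of abelian von Neumann algebras.
\end{proof}

\subsection{Theorem}
{\it Suppose that $M_*$ is separable, and that the basis is central both in $\gG$ and in its dual. Then $\gG$ comes from a separable continuous field, over a second countable locally compact space, all of whose fibres are locally compact quantum groups in the sense of [KV1].}
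\begin{proof}
Here $\alpha=\beta$, so $A_y=A^y$, and $\Gamma_y$ is defined on $A^y$. It is simplifiable by \ref{cop}. It is coassociative, since $\Gamma_y(U_{ij})=\sum_kU_{ik}\otimes U_{kj}$ converges strictly. For a state $\vartheta$, the lower semi-continuous weight $w=\varphi^y\circ(\vartheta\otimes id)\Gamma_y$ agrees with $\varphi^y$ on $\gM$.

The image of $\gN$ is a core for $\Lambda_{\varphi^y}$. To see this, multiply on the right by Gaussian $\sigma$-averages of an approximate unit in $\gN$; these averages stay in $\gN$, since $\Delta^{it}$ is norm continuous on $F$. Let $a_n\in\gN$ tend to $a\in\gN_{\varphi^y}$ in the graph norm. Lower semi-continuity gives $w((a-a_n)^*(a-a_n))\to0$, so $w(a^*a)=\varphi^y(a^*a)$. Thus $\varphi^y$ is a faithful left-invariant KMS weight, and $\varphi^y\circ R$ is a right-invariant one.
\end{proof}

\section{A quantum groupoid without totally disconnected model}
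\label{counter}
It is known from [KW] that non exactness can destroy the continuity of a field. Starting from Osajda's groups [O], we produce twisted group algebras whose norms jump in a prescribed way (\ref{jump}), and we assemble them into a quantum groupoid (\ref{nozero}).

\subsection{Proposition}
\label{jump}
{\it There are a countable group $G$, a central subgroup $Z$, a Borel map $x\mapsto\chi_x$ from $[0,1]$ to $\widehat Z$, and a self-adjoint $k\in\mathbb C[G]$ supported on commutators, with the following property. For almost all $(x,y)$, the norm of $k$ in the representation induced from $\chi_x\overline{\chi_y}$ is at least $1$ if $x<y$, and at most $1/2$ if $x>y$.}
\begin{proof}
\emph{The graphs.} Take the $74$-regular bipartite Ramanujan Cayley graphs $X^{73,q}$ of $PGL_2(q)$ [LPS], with $q\equiv1$ mod $20$. Their girth and diameter are of order $\log q$. Divide each by a subgroup of order $5$ of $PSL_2(q)$. The quotient $\Xi$ is bipartite, and its girth and diameter are still of order $\log q$. The covering is given by an antisymmetric function $\varsigma$ from oriented edges to $\mathbb Z/5$. Let $\zeta=e^{2\pi i/5}$, and let $\mathbf A_j$ be the adjacency matrix of $\Xi$ with weights $\zeta^{j\varsigma}$. Then $\|\mathbf A_0\|=74$, and $\|\mathbf A_j\|\leq2\sqrt{73}$ for $j\not\equiv0$ mod $5$.

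By [O], a subsequence of these graphs has a reduced labelling by a finite symmetric alphabet $S$, such that a reduced path of length at least $g/12$, in a graph of girth $g$, carries a word read on no other path. Refining the labels, we may assume that $\varsigma$ depends only on the label. Index the graphs $\Xi_w$ by the finite binary words $w$. Let $G_0$ be generated by $S$, with the words read on closed paths as relators. We use three known facts.

-- The $\Xi_w$ embed isometrically in the Cayley graph ([GS], \S2). We call their translates copies. A path common to two distinct copies is shorter than $1/12$ of each of their girths.

-- A simple geodesic bigon bounds a single face or a ladder of faces (Strebel's theorem, see [GS], \S2). The boundary of an end face consists of two geodesic segments and at most one piece. So both sides end with segments, of length at least $5g/12$, in one copy of girth $g$.

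-- The presentation read on free bases of the groups $\pi_1(\Xi_w)$ is aspherical ([G], 2.18). So these relators can be given arbitrary central values.

\emph{A decomposition of the Cayley graph.} Say that a copy of girth $g$ is active at a vertex $v$ if some geodesic from $1$ to $v$ ends with at least $g/4$ edges in it. At most one copy is active at $v$. Indeed, let two distinct copies be active, and follow the two geodesics backwards from $v$. They separate after less than $1/12$ of each girth. There they form a bigon, and the copy at the end of this bigon shares a long path with each of the two given copies. So it equals both, which is absurd.

Partition the vertices according to their active copy, a vertex with no active copy being alone in its class. The Cayley graph is bipartite, so each edge has an upper end, farther from $1$. If $v$ is the upper end of at least two edges, the second fact shows that each of them has its two ends in the same class. Hence the edges between different classes form a forest.

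\emph{The group.} Let $Z=\bigoplus_w\mathbb Z/5$, with generators $z_w$. By the third fact, there is a central extension $G_1$ of $G_0$ by $Z$, in which a closed path $\gamma$ of $\Xi_w$ reads $z_w^{\varsigma(\gamma)}$. Put $G_2=(\bigoplus_{G_0}\mathbb Z/2)\rtimes G_1$. The group algebra of the first factor consists of the locally constant functions of a subset $\Omega\subset G_0$. Let $p$ be the projection ``$1\in\Omega$, and at most $74$ neighbours of $1$ lie in $\Omega$''. Put
\[k=\frac1{74}\,p\Big(\sum_{s\in S}\zeta^{-2\varsigma(s)}s\Big)p.\]
Let $\chi(z_w)=\zeta^{j_w}$. The representation induced from $\chi$ generates a reduced twisted crossed product of $C(\{0,1\}^{G_0})$ by $G_0$. So the norm of $74k$ is the supremum of the norms of the compressions of a weighted adjacency matrix of the Cayley graph to the induced subgraphs of degree at most $74$. The weights have modulus $1$. On a copy of $\Xi_w$, the matrix is conjugate to $\mathbf A_{j_w-2}$ by a diagonal unitary, since the holonomies agree.

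If some $j_w\equiv2$, a copy of $\Xi_w$ shows that $\|k\|\geq1$. Otherwise, the edges inside the classes contribute at most $2\sqrt{73}$, and a forest of degree at most $74$ contributes at most $2\sqrt{74}$. So $\|k\|\leq1/2$.

Let $\chi_x(z_w)$ be $\zeta$, $\zeta^{-1}$ or $1$, according as the binary expansion of $x$ begins with $w0$, with $w1$, or with neither. For $x,y$ not dyadic, $\chi_x\overline{\chi_y}$ has some $j_w\equiv2$ exactly when $x<y$.

Finally, embed $G_2$ in $G_2^{\mathbb Z}\rtimes\mathbb Z$ as the constant sequences. Then $Z$ stays central, and each $g\in G_2$ is the commutator of the shift with $(g^n)_n$. Let $G$ be generated by the shift and these sequences. The norms of $k$ are unchanged.
\end{proof}

\subsection{Theorem}
\label{nozero}
{\it There is a measured quantum groupoid, with a central basis and a separable predual, which has no model, separable or not, over a totally disconnected space.}
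\begin{proof}
Let $N=L^\infty([0,1])$. Let $M$ be the direct integral, over $[0,1]^2$, of the von Neumann algebras of the representations induced from $\chi_x\overline{\chi_y}$. It is generated by the functions $\alpha(N)$ of $x$, the functions $\beta(N)$ of $y$, and unitaries $v_g$, $g\in G$, with $v_z=\chi_x(z)\overline{\chi_y(z)}$ for $z\in Z$. Put $\Gamma(v_g)=v_g\otimes v_g$. Let $T$ and $T'$ be the canonical trace integrated in $y$ and in $x$. The map $\Gamma$ preserves the finite trace $\Phi$, and invariance is immediate on the generators. So we have a measured quantum groupoid.

Let $(Y,A)$ be a model. As $T$ is bounded, $T(A)\subset C_0(Y)$. By lower semi-continuity, $\varphi^y(a)\leq T(a)(y)$ for $a\in A^+$.

Fix a transversal of $G/Z$. To $a=\sum a_g(x,y)v_g$ in $A$, associate the direct sum $\hat a$ of the Hilbert--Schmidt operators with kernels $a_g$. By \ref{model}(iii), the element $a\star b=(id*T)((1\otimes b^*)\Gamma(a))$ lies in $A$. We have $\widehat{a\star b}=\hat a\hat b^*$ and, by \ref{facts}(e),
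\[\|a\star b\|\leq\|\Lambda(a)\|_\infty\|\Lambda(b)\|_\infty.\]
So $\star$ extends to a map $F\times F\to A$, where $F=[\Lambda(A)]\subset\cE$.

The $\hat a$ are dense in Hilbert--Schmidt norm, so $[\hat a\hat b^*:a,b\in A]$ contains the compact operators of each block. Right multiplication by these operators preserves $F$. Indeed, $\hat a'\hat a\hat b^*$ corresponds to $a'\star(b\star a)$, and right multiplication by a block diagonal operator $m$ has norm at most $\|m\|$ on $\cE$. Multiply $\hat a$ by the projection on the constants in the block $g$, and take the $\star$-product of the result with itself. We get
\[\alpha(f_g)\beta(\overline{f_g})v_g\in A,\qquad f_g=T(av_g^*).\]
This holds for any $g\in G$, as the transversal is arbitrary. By density of $A$, we can make $f_g$ as close to $1$ in $L^2$ as we wish.

Multiplying such elements and their adjoints, we find $\alpha(f)\beta(f)v_{[g,g']}$ and $\alpha(f)\beta(f)$ in $A$, with $f=|f_gf_{g'}|^2$. As $k$ is supported on finitely many commutators, further products give a non zero $f\geq0$ such that $\alpha(f)\beta(f)k$ and $\alpha(f)\beta(f)$ are in $A$. Applying $T$, we get $f\in C_0(Y)$.

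Suppose that $Y$ is totally disconnected. Then $fC_0(Y)$ contains a non zero projection $1_V$, with $V\subset[0,1]$. So
\[a=\big(\alpha(1_V)\beta(1_V)k^2-1/4\big)_+\in A.\]
Let $t$ be the essential supremum of $V$. By \ref{jump}, for almost all $x\in V$, we have $\mathbf n(a)(x)\geq3/4$ and $T(a)(x)\leq\|a\|(t-x)$. Take a character of $N$ with value $1$ on all the sets $V\cap\,]t-\varepsilon,t[$, and let $y\in Y$ be its restriction. Then $\|a^y\|\geq3/4$ and $\varphi^y(a)=0$, which contradicts \ref{model}(iv).
\end{proof}

\section{Bibliography}
[BS] S. Baaj, G. Skandalis : Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, {\it Ann. Sci. ENS}, {\bf 26} (1993), 425--488.

[B1] E. Blanchard : Tensor products of $C(X)$-algebras over $C(X)$, {\it Ast\'erisque}, {\bf 232} (1995), 81--92.

[B2] E. Blanchard : D\'eformations de $C^*$-alg\`ebres de Hopf, {\it Bull. Soc. Math. France}, {\bf 124} (1996), 141--215.

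[E1] M. Enock : Continuous fields of $C^*$-algebras and Lesieur's quantum groupoids, arXiv:math/0605512.

[E2] M. Enock : Measured quantum groupoids in action, {\it M\'em. Soc. Math. France}, {\bf 114} (2008).

[E3] M. Enock : Measured quantum groupoids with a central basis, {\it J. Operator Theory}, {\bf 66} (2011); arXiv:0808.4052.

[E4] M. Enock : Locally compact quantum groupoids, arXiv:1909.03262.

[FHM] J. Feldman, P. Hahn, C. C. Moore : Orbit structure and countable sections for actions of continuous groups, {\it Adv. Math.}, {\bf 28} (1978), 186--230.

[FM] J. Feldman, C. C. Moore : Ergodic equivalence relations, cohomology, and von Neumann algebras I, {\it Trans. Amer. Math. Soc.}, {\bf 234} (1977), 289--324.

[G] D. Gruber : Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations, {\it Trans. Amer. Math. Soc.}, {\bf 367} (2015); arXiv:1210.0178.

[GS] D. Gruber, A. Sisto : Infinitely presented graphical small cancellation groups are acylindrically hyperbolic, {\it Ann. Inst. Fourier}, {\bf 68} (2018); arXiv:1408.4488.

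[KVD] B.-J. Kahng, A. Van Daele : A class of $C^*$-algebraic locally compact quantum groupoids, I and II, arXiv:1711.00115, arXiv:1711.00704.

[KW] E. Kirchberg, S. Wassermann : Operations on continuous bundles of $C^*$-algebras, {\it Math. Ann.}, {\bf 303} (1995), 677--697.

[KV1] J. Kustermans, S. Vaes : Locally compact quantum groups, {\it Ann. Sci. ENS}, {\bf 33} (2000), 837--934.

[KV2] J. Kustermans, S. Vaes : Locally compact quantum groups in the von Neumann algebraic setting, {\it Math. Scand.}, {\bf 92} (2003), 68--92.

[L] F. Lesieur : Measured quantum groupoids, {\it M\'em. Soc. Math. France}, {\bf 109} (2007).

[LPS] A. Lubotzky, R. Phillips, P. Sarnak : Ramanujan graphs, {\it Combinatorica}, {\bf 8} (1988), 261--277.

[O] D. Osajda : Small cancellation labellings of some infinite graphs and applications, {\it Acta Math.}, {\bf 225} (2020); arXiv:1406.5015.

[Ra] A. Ramsay : Topologies on measured groupoids, {\it J. Funct. Analysis}, {\bf 47} (1982), 314--343.

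[Ti] T. Timmermann : $C^*$-pseudo-multiplicative unitaries and Hopf $C^*$-bimodules, arXiv:0908.1850.

[W] S. L. Woronowicz : From multiplicative unitaries to quantum groups, {\it Int. J. Math.}, {\bf 7} (1996), 127--149.

\end{document}
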